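\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Modular inverses and the equidistribution of Hecke lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a positive integer. A unit $a$ modulo $q$ determines two points $a/q$ and $\bar a/q$ of the circle, and a lattice of covolume one in the plane. Einsiedler, Luethi and Shah proved that these three objects equidistribute jointly, under a congruence condition on $q$. We remove that condition. Moreover, we show that the lattice remains equidistributed when $a$ and $\bar a$ are confined to arbitrary sets of positive density made of $q^{1-\epsilon}$ intervals. For prime $q$, we allow $o(q)$ intervals, which is optimal. The proof uses measure rigidity to pass from pairwise independence to joint independence. As an application, the central limit theorems for continued fractions and modular symbols with a fixed denominator persist after conditioning on the shape of the lattice.
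\end{abstract}

\maketitle

\section{Introduction}

Let $X=\SL_2(\R)/\SL_2(\Z)$ be the space of lattices of covolume one in $\R^2$, and let $\mu$ be its invariant probability measure. Let $q\ge2$ be an integer. For $a\in(\Z/q\Z)^\times$, denote by $\bar a$ the inverse of $a$ and set
\[
L(a)=q^{-1/2}\{(r,s)\in\Z^2 : r\equiv as \bmod q\}\in X .
\]
We call $L(a)$ the \emph{Hecke lattice} of $a$. These lattices are the primitive rational points of denominator $q$ on the closed horocycle of length $q$. They equidistribute in $X$ when $q$ tends to infinity. Write $\E$ for the average over $a\in(\Z/q\Z)^\times$.

Our problem is to decide how much can be prescribed about the positions of $a/q$ and $\bar a/q$ in $\R/\Z$ without disturbing this equidistribution. It has a concrete meaning in terms of the continued fraction of $a/q$. Roughly, an approximation of $a/q$ to a precision slightly coarser than $1/q$ gives the first half of the expansion. The same approximation of $\bar a/q$ gives the second half. The shape of $L(a)$ describes the middle.

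Einsiedler, Luethi and Shah \cite{ELS} showed that the triples $(a/q,\bar a/q,L(a))$ equidistribute in $(\R/\Z)^2\times X$ when $q$ tends to infinity subject to a congruence condition. This concerns fixed subsets of the circle. For prime $q$, the estimates of Fouvry, Kowalski and Michel \cite{FKM} for twisted Hecke orbits save a power of $q$. Through Fourier expansion, they reach sets made of $q^{c}$ intervals for a small constant $c$. If the lattice is omitted, much finer scales have been reached by Shkredov \cite{Sh} for prime $q$, and by Kim and Lee \cite{KL} for all $q$. We will show that the lattice can be restored at all these scales.

For $\alpha:\Z/q\Z\to\C$ and an integer $N\geq1$, set
\[
V_N(\alpha)=\sum_{a\in\Z/q\Z}|\alpha(a+N)-\alpha(a)| .
\]

\begin{thm}\label{main}
Fix $N\ge1$. Let $q$ run through a sequence of integers tending to infinity. Let $\alpha=\alpha_q$ and $\beta=\beta_q$ be functions on $\Z/q\Z$ of modulus at most $1$. Suppose that one of the following holds:
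\begin{itemize}
\item[(P)] every $q$ is prime, and $V_1(\alpha)+V_N(\beta)=o(q)$;
\item[(G)] one has $V_1(\alpha)+V_N(\beta)=O(q^\theta)$, for some fixed $\theta\in(0,1)$.
\end{itemize}
Then, for every bounded continuous function $\Phi$ on $X$, one has
\[
\E\big[\alpha(a)\beta(\bar a)\Phi(L(a))\big]=\E[\alpha]\,\E[\beta]\int_X\Phi\,d\mu+o(1).
\]
\end{thm}

The principal case is $N=1$. Applied to indicator functions, it gives the following.

\begin{cor}\label{sets}
Let $\mathcal A_q$ and $\mathcal B_q$ be subsets of $\Z/q\Z$, each of which contains a proportion of the units that is bounded away from $0$. Suppose that they are unions of $O(q^\theta)$ intervals with $\theta<1$ (resp.\ that $q$ is prime and that they are unions of $o(q)$ intervals). Then the lattices $L(a)$, for the units $a$ with $a\in\mathcal A_q$ and $\bar a\in\mathcal B_q$, equidistribute in $X$.

The triples $(a/q,\bar a/q,L(a))$ equidistribute in $(\R/\Z)^2\times X$ when $q$ tends to infinity through all integers.
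\end{cor}

For prime $q$, this answers the problem completely, since $o(q)$ cannot be replaced by $\epsilon q$ for any $\epsilon>0$. Indeed, consider a ball of measure less than $\epsilon$ in $X$. The set of $a$ such that $L(a)$ lies in this ball has positive density and fewer than $\epsilon q$ elements, and its lattices do not equidistribute.

It is comparatively easy to show that the three factors in theorem \ref{main} are independent in pairs. This is not sufficient, as one sees on the variables $a/q$, $\bar a/q$ and $(a+\bar a)/q$. Our argument lets a group act on all three factors at once. A correlation between them would produce a nontrivial, pairwise independent joining of four copies of a homogeneous space. We exclude such a joining by the theorem of Einsiedler and Lindenstrauss \cite{EL} when the powers of $2$ and $3$ dividing $q$ stay bounded, and by Ratner's theorem otherwise. No structure is needed on the systems generated by $\alpha$ and $\beta$, which is why these functions can be so general.

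The method has two limitations. It gives no rate of convergence. For composite $q$, it does not reach variation $o(q)$, because the pairwise estimates that we use stop at $q^\theta$.

Here is an application. Let $\ell(a/q)$ be the length of the continued fraction of $a/q$, for $0<a<q$. Let $\mathfrak m^\pm$ be the two real-valued modular symbols attached to a newform of weight $2$ on $\Gamma_0(N)$. Denote by $s_q(a)$ one of the quantities
\[
\frac{\ell(a/q)-\frac{12\log 2}{\pi^2}\log q}{\sqrt{\log q}}
\qquad\text{and}\qquad
\frac{\mathfrak m^\pm(a/q)}{\sqrt{\log q}} .
\]
Kim and Lee \cite[Theorems A and B]{KL} have recently proved that the law of $s_q$ tends to a nondegenerate centered Gaussian law $\gamma$.

\begin{thm}\label{clt}
When $q$ tends to infinity through all integers, the law of $(s_q(a),L(a))$ tends to $\gamma\otimes\mu$.
\end{thm}

For instance, let $0<\rho\le1$. Consider the units $a$ such that $s_q(a)\le t$ and such that $r\equiv as \bmod q$ has a solution with $0<r^2+s^2\le\rho^2q$. By Siegel's mean value formula, their proportion tends to $\frac3\pi\rho^2\,\gamma((-\infty,t])$. In the last section, we translate theorem \ref{main} into a statement on Kloosterman sums.

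\section{Slow sequences}\label{slowsection}

Until the end of section \ref{proof}, we fix the sequence of moduli and one of the two settings (P) and (G), including the number $\theta$. Let $\alpha=(\alpha_q)$ be a uniformly bounded sequence of functions on the groups $\Z/q\Z$. We say that it is \emph{$N$-slow} if $V_N(\alpha_q)$ is $o(q)$ in the setting (P), and $O(q^\theta)$ in the setting (G). We say that it is \emph{slow} if it is $N$-slow for some $N$ independent of $q$. Note that $V_{kN}\le kV_N$.

\begin{lemma}\label{slow}
\begin{enumerate}
\item Products and complex conjugates of $N$-slow (resp.\ slow) sequences are $N$-slow (resp.\ slow). The same holds for translates, by amounts which may depend on $q$.
\item If $\alpha$ is $1$-slow and $n\ge1$ is fixed, then $a\mapsto\alpha(na)$ is $1$-slow.
\item Let $r,s\ge1$ be fixed, and let $\varepsilon=\varepsilon_q$ be units such that $\varepsilon s\equiv r\bmod q$. If $\alpha$ is slow, so is $a\mapsto\alpha(\varepsilon a)$.
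\item The indicator function of $\{a: 0\le a<q,\ a\equiv c\bmod N\}$ is $N$-slow.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. The function in (2) has $V_1\le nV_1(\alpha)$, by the triangle inequality. The function in (3) has $V_{Ns}=V_{Nr}(\alpha)\le rV_N(\alpha)$. The function in (4) has $V_N\le N$.
\end{proof}

\section{Background and earlier results}

\subsection{Modular inverses}
We need two consequences of the Bourgain--Gamburd method. The first is the case $\delta=1/2$, $g(x)=-1/x$ of \cite[Theorem 3]{Sh}, which is restated in \cite[Theorem 5]{MMS}.

\begin{thm}[Shkredov]\label{shkredov}
There are absolute constants $c,\kappa>0$ with the following property. Let $q$ be prime, and let $R\le q^c$ be a sufficiently large integer. Let $\Sigma\subset\{1,\dots,R\}^2$ with $|\Sigma|\ge R^{3/2}$, and let $\mathcal A,\mathcal B\subset\Z/q\Z$. The number of solutions of $(a+i)(b+j)=-1$, with $a\in\mathcal A$, $b\in\mathcal B$ and $(i,j)\in\Sigma$, is
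\[
\frac{|\mathcal A||\mathcal B||\Sigma|}{q}+O\big(\sqrt{|\mathcal A||\mathcal B|}\;|\Sigma|^{1-\kappa}\big).
\]
\end{thm}

\begin{thm}[Kim--Lee, {\cite[Theorem D]{KL}}]\label{kimlee}
Fix $N\geq 1$ and $0<\theta<1$. For each $q$, let $F$ and $G_r$, for $r\in\Z/N\Z$, be functions on $\R/\Z$ which are $O(1)$ and have total variation $O(q^\theta)$. For a unit $a$, let $b\in[1,q)$ be the integer such that $ab\equiv-1\bmod q$. Then, for some $\delta>0$, one has
\[
\E\big[F(a/q)\,G_{b\bmod N}(b/q)\big]=\E\big[F(a/q)\big]\,\E\big[G_{b\bmod N}(b/q)\big]+O(q^{-\delta}).
\]
\end{thm}

\begin{cor}\label{inverse}
If $\alpha$ is $1$-slow and $\beta$ is slow, one has $\E[\alpha(a)\beta(\bar a)]=\E[\alpha]\,\E[\beta]+o(1)$.
\end{cor}

\begin{proof}
Suppose that $\beta$ is $N$-slow. In the setting (G), apply theorem \ref{kimlee} to the functions given on $[0,1)$ by $F(x)=\alpha(\lfloor qx\rfloor)$ and $G_r(x)=\beta(-b_r(x))$. Here $b_r(x)$ is the largest integer which is at most $qx$ and congruent to $r$ modulo $N$. The variations of these functions are at most $V_1(\alpha)$ and $V_N(\beta)+O(1)$.

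In the setting (P), fix a large integer $H$ and take $R=NH$ and $\Sigma=\{N,2N,\dots,HN\}^2$. Theorem \ref{shkredov} gives
\[
\frac1{|\Sigma|}\sum_{(i,j)\in\Sigma}\E\big[\alpha(a-i)\beta(\bar a+j)\big]=\E[\alpha]\,\E[\beta]+O(H^{-2\kappa})+o(1)
\]
uniformly for indicator functions. This extends to bounded functions, by integration over level sets. By slowness, each term on the left is $\E[\alpha(a)\beta(\bar a)]+o(1)$. It remains to let $H$ tend to infinity.
\end{proof}

\subsection{Homogeneous spaces}
Set
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}
\qquad\text{and}\qquad
h(q)=\diag(q^{1/2},q^{-1/2}).
\]
One has $h(q)u(a/q)=u(a)h(q)$ and $L(a)=h(q)u(a/q)\Z^2$.

Let $S$ be a nonempty finite set of primes. Put $G_S=\SL_2(\R)\times\prod_{p\in S}\SL_2(\Q_p)$ and $K=\prod_{p\in S}\SL_2(\Z_p)$. We write elements of $G_S$ as pairs made of a real component and a component at $S$. Let $\Gamma_S=\SL_2(\Z[1/p:p\in S])$, embedded diagonally. Let $\mu_S$ be the invariant probability measure on $X_S=G_S/\Gamma_S$.

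By strong approximation, one has $K'\backslash X_S=\SL_2(\R)/\Gamma'$ for every open subgroup $K'$ of $K$, where $\Gamma'$ is the corresponding congruence subgroup. In particular, there is a proper map $\pi:X_S\to K\backslash X_S=X$, which sends $\mu_S$ to $\mu$. Each simple factor of $G_S$ acts ergodically on $X_S$. So, by the Howe--Moore theorem, every closed noncompact subgroup of $G_S$ acts ergodically on $(X_S^2,\mu_S\otimes\mu_S)$.

When $S=\{2,3\}$, define a homomorphism $\tau:\Z^2\to G_S$ by
\begin{equation}\label{tau}
\tau(m,n)=\big(\diag(2^m3^n,2^{-m}3^{-n}),\ \diag(2^m,2^{-m}),\ \diag(3^n,3^{-n})\big),
\end{equation}
with components at $\infty$, $2$ and $3$. It is proper and of class $\mathcal A'$ in the sense of \cite{EL}. The space $X_S$ is saturated by unipotents, since these generate $G_S$. Hence the following is a special case of \cite[Corollary 1.5]{EL}.

\begin{thm}[Einsiedler--Lindenstrauss]\label{el}
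Let $S=\{2,3\}$, and let $A$ be a subgroup of finite index of $\Z^2$. Let $\rho$ be a probability measure on $X_S^4$ which is invariant and ergodic under the diagonal action of $\tau(A)$. If the six projections of $\rho$ to $X_S^2$ are equal to $\mu_S\otimes\mu_S$, then $\rho=\mu_S^{\otimes4}$.
\end{thm}

We also use the following case of the classification of measures invariant under unipotent groups.

\begin{thm}[Ratner \cite{Ra}, Margulis--Tomanov \cite{MT}]\label{ratner}
Let $S=\{p\}$. Let $\rho$ be a probability measure on $X_S^4$ which is invariant and ergodic under the diagonal action of $u(\Q_p)$. Then there is a closed subgroup $\Lambda$ of $G_S^4$ which preserves $\rho$ and has an orbit of full $\rho$-measure.
\end{thm}

\section{Pairwise independent joinings}

Let $A$ be a countable abelian group acting on a standard probability space $(\Omega,\nu)$. We call the action \emph{pairwise determined} if $\nu^{\otimes4}$ is the only $A$-invariant probability measure on $\Omega^4$ whose six projections to $\Omega^2$ are $\nu\otimes\nu$. Properties of this kind were introduced by del Junco and Rudolph \cite{JR}.

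A factor of a pairwise determined action is pairwise determined. Indeed, let $(\nu_\xi)$ be the disintegration of $\nu$ over the factor. An invariant, pairwise independent measure $\rho$ on the fourth power of the factor lifts to $\int\nu_{\xi_1}\otimes\dots\otimes\nu_{\xi_4}\,d\rho$, which has the same two properties.

The next proposition is a form of a principle due to Ryzhikov, see \cite[Theorem 2.1]{Ry}. We include the proof.

\begin{prop}\label{box}
Suppose that $(\Omega,\nu)$ is pairwise determined. Let $Y$ and $Z$ be standard Borel spaces with actions of $A$. Let $\lambda$ be an $A$-invariant probability measure on $Y\times Z\times\Omega$ whose last marginal is $\nu$. If the three coordinates are pairwise independent, then they are independent.
\end{prop}

\begin{proof}
Write $dy$ and $dz$ for the first two marginals. Let $\lambda_{y,z}$ be the conditional law of the third coordinate. It is defined for $dy\,dz$-almost all $(y,z)$, and it satisfies $g_*\lambda_{y,z}=\lambda_{gy,gz}$ for $g\in A$. Therefore the measure
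\[
\rho=\int\lambda_{y,z}\otimes\lambda_{y,z'}\otimes\lambda_{y',z}\otimes\lambda_{y',z'}\;dy\,dy'\,dz\,dz'
\]
on $\Omega^4$ is $A$-invariant. Pairwise independence gives $\int\lambda_{y,z}\,dz=\nu$ for almost all $y$, and $\int\lambda_{y,z}\,dy=\nu$ for almost all $z$. Given two of the four factors, each of them involves a variable which is absent from the other. Integrating first over those variables, we see that the six projections of $\rho$ are $\nu\otimes\nu$. Thus $\rho=\nu^{\otimes 4}$.

Let $f$ be a bounded real function on $\Omega$ of integral $0$, and put $k(y,z)=\int f\,d\lambda_{y,z}$. One has
\[
0=\int f^{\otimes4}\,d\rho=\iint\Big(\int k(y,z)k(y',z)\,dz\Big)^2dy\,dy' .
\]
So the integral operator $T$ with kernel $k$ satisfies $TT^*=0$. Hence $k=0$ almost everywhere. This says that the third coordinate is independent of the pair $(y,z)$.
\end{proof}

\begin{prop}\label{rigid}
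The following actions on $(X_S,\mu_S)$ are pairwise determined:
\begin{enumerate}
\item for $S=\{2,3\}$, the action through $\tau$ of a subgroup of finite index of $\Z^2$;
\item for $S=\{p\}$, the action of a countable dense subgroup of $u(\Q_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be an invariant probability measure on $X_S^4$ whose six projections are $\mu_S\otimes\mu_S$. In the second case, it is invariant under $u(\Q_p)$ by continuity, and we work with that group. Since $\mu_S\otimes\mu_S$ is ergodic, almost every ergodic component of $\rho$ has the same six projections. So we can suppose that $\rho$ is ergodic. The first case is then theorem \ref{el}.

In the second case, let $\Lambda$ be given by theorem \ref{ratner}. For $i\neq j$, let $\Lambda_{ij}$ be its projection to $G_S^2$ along the coordinates $i$ and $j$. This group is $\sigma$-compact and has an orbit of full measure in $X_S^2$. Since $\Gamma_S$ is countable, $\Lambda_{ij}$ has positive Haar measure. It is therefore open, and it contains $\SL_2(\R)^2$.

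Let $g_2,g_3,g_4\in\SL_2(\R)$. For $j=2,3,4$, we can choose $k_j\in\Lambda$ whose first coordinate is $g_j$ and whose $j$-th coordinate is $1$. Then
\[
[[k_2,k_3],k_4]=([[g_2,g_3],g_4],1,1,1).
\]
The double commutators generate $\SL_2(\R)$. The same argument applies to the other coordinates, so $\Lambda$ contains $\SL_2(\R)^4$.

Lift $\rho$ to a Radon measure on $G_S^4$. This lift is the product of a Haar measure on $\SL_2(\R)^4$ and of a measure on $\SL_2(\Q_p)^4$. The latter is right invariant under the dense subgroup $\Gamma_S^4$, so it is a Haar measure too. Thus $\rho=\mu_S^{\otimes4}$.
\end{proof}

\section{Averages along closed horocycles}

From now on, a residue modulo $q$ is represented by an integer $a$ with $0\le a<q$. Set
\[
\omega_a=(h(q)u(a/q),1)\Gamma_S\in X_S ,
\]
so that $\pi(\omega_a)=L(a)$. The proof below averages over short shifts along the horocycle, in the manner of Venkatesh \cite[\S3]{Ve}.

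\begin{prop}\label{horocycle}
Let $\alpha$ be slow and let $f\in C_c(X_S)$. One has
\[
\E[\alpha(a)f(\omega_a)]=\E[\alpha]\int f\,d\mu_S+o(1).
\]
\end{prop}

\begin{proof}
By uniform approximation, we can suppose that $f$ comes from a smooth compactly supported function on $\SL_2(\R)/\Gamma'$, for a congruence subgroup $\Gamma'$. Let $\mathcal C$ be the algebra generated by such functions and the constants. After subtracting a constant, we have $f\in\mathcal C$ and $\int f=0$. We must prove that $\E[\alpha(a)f(u(a)h(q)\Gamma')]=o(1)$.

Let $v$ be the width of the cusp $\infty$ of $\Gamma'$. We use two standard consequences of the spectral gap, see \cite[\S2.4]{KM}. There exist $\delta\in(0,1)$ and $k\geq1$ such that, for $\Psi\in\mathcal C$, one has
\begin{align}
\int\Psi(u(s)x)\overline{\Psi(x)}\,dx&=\Big|\int\Psi\Big|^2+O\big((1+|s|)^{-\delta}\|\Psi\|_{C^k}^2\big),\label{mixing}\\
\frac1{vq}\int_0^{vq}\Psi(u(s)h(q)\Gamma')\,ds&=\int\Psi+O\big(q^{-\delta}\|\Psi\|_{C^k}\big).\label{closed}
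\end{align}

For integers $H,D\ge1$, put
\[
\Psi(x)=\frac1H\sum_{j=0}^{H-1}f(u(jD)x)
\qquad\text{and}\qquad
\psi(s)=\Psi(u(s)h(q)\Gamma').
\]
By \eqref{mixing}, one has $\int|\Psi|^2\ll H^{-\delta}$. The $C^k$ norm of $|\Psi|^2$ is $O((HD)^{2k})$. The derivative $\psi'$ is obtained in the same way from the derivative of $f$ along $u$, which lies in $\mathcal C$ and has integral $0$. Since $|\psi(a)|^2\le\int_a^{a+1}(2|\psi|^2+|\psi'|^2)$, formula \eqref{closed} and the Cauchy--Schwarz inequality give
\[
\sum_{0\le a<q}|\psi(a)|\ll q\big(H^{-\delta/2}+q^{-\delta/2}(HD)^{k}\big).
\]

Suppose that $\alpha$ is $N$-slow. Let $d$ be a divisor of $q$, and consider
\[
T_d=\sum_{0\le a<q,\ d\mid a}\alpha(a)f(u(a)h(q)\Gamma').
\]
Take $D=Nd$, replace $a$ by $a+jD$, and average over $0\le j<H$. We find
\[
T_d=\sum_{0\le a<q,\ d\mid a}\alpha(a)\psi(a)+O\big(HN+Hd\,V_N(\alpha)\big).
\]
Therefore
\begin{equation}\label{Td}
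T_d\ll qH^{-\delta/2}+q^{1-\delta/2}(Hd)^k+H+Hd\,V_N(\alpha).
\end{equation}

In the setting (P), the sum over the units is $T_1+O(1)$. We conclude by letting $q$, and then $H$, tend to infinity in \eqref{Td}.

In the setting (G), the sum over the units has modulus at most $\sum_{d\mid q}|T_d|$, by M\"obius inversion. Choose $\epsilon>0$ such that $4k\epsilon<\delta$ and $\theta+2\epsilon<1$. For $d\le q^\epsilon$, use \eqref{Td} with $H=\lfloor q^\epsilon\rfloor$. For $d>q^\epsilon$, use $T_d\ll q/d$. In both cases we save a fixed power of $q$. This suffices, because the number of divisors of $q$ and the ratio $q/\varphi(q)$ are $q^{o(1)}$.
\end{proof}

\section{Multiplicative symmetries}\label{symmetries}

We construct a group $A$ which acts on $(\Z/q\Z)^\times$ by multiplication by units $\varepsilon_g$, and whose effect on the Hecke lattices can be read on $X_S$. For $q$ prime to $6$, these are the symmetries used in \cite{ELS}. The replacement of a torus by a unipotent group, when the torus degenerates, goes back to Eskin, Mozes and Shah. See the discussion following \cite[Theorem 1.8]{EL}.

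Every sequence of moduli has a subsequence of one of the following two types.

\subsection*{Type I}
One has $q=q_0q'$, where $q_0$ is a fixed product of powers of $2$ and $3$, and where $q'$ is prime to $6$ and constant modulo $q_0$. This includes the setting (P). Put
\[
S=\{2,3\},\qquad A=(\varphi(q_0)\Z)^2,\qquad W=(\Z/q_0\Z)^\times .
\]
For $g=(m,n)\in A$, write $t_g=2^m3^n$. Let $\varepsilon_g$ be congruent to $t_g^2$ modulo $q'$ and to $1$ modulo $q_0$. For $w\in W$, fix an integer $c_w$ such that $c_wq'\equiv w\bmod q_0$. Set
\[
\tau_w(g)=\tau(g),\qquad \pi_w(x)=\pi\big((1,u(-c_w/q_0))x\big),\qquad x_a=(1,u(a/q))\,\omega_a .
\]
A \emph{cell} is a subset of $W$ with one element. We declare every cell to be \emph{adapted} to every finite subset of $A$.

\subsection*{Type II}
For some $p\in\{2,3\}$, the power of $p$ dividing $q$ tends to infinity. Put
\[
S=\{p\},\qquad A=\Z[1/p],\qquad W=\Z_p^\times .
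\]
For $g\in A$, let $\varepsilon_g=1+gq$. This is a unit modulo $q$ as soon as $gq\in p\Z$. For the finitely many other moduli, take $\varepsilon_g=1$. For $w\in W$, set
\[
\tau_w(g)=(1,u(-gw)),\qquad \pi_w=\pi,\qquad x_a=\omega_a .
\]
A \emph{cell} is a residue class modulo $p^k$ in $W$, with $k\geq1$. It is \emph{adapted} to a finite subset $I$ of $A$ if $p^kI\subset\Z$.

\medskip

In both types, a cell $C$ is a residue class modulo a divisor of $q$ once $q$ is large. So the condition $a\in C$ makes sense for $a\in\Z/q\Z$. For a unit $a$, it is equivalent to $\bar a\in C^{-1}$. The map $\pi_w$ is proper and sends $\mu_S$ to $\mu$. The action of $A$ on $(X_S,\mu_S)$ through $\tau_w$ is pairwise determined, by proposition \ref{rigid}.

\begin{prop}\label{sym}
Let $I$ be a finite subset of $A$, let $C$ be a cell adapted to $I$, and let $w\in C$.
\begin{enumerate}
\item Let $g,g'\in A$. For large $q$, one has $\varepsilon_g\varepsilon_{g'}=\varepsilon_{g+g'}$, and multiplication by $\varepsilon_g$ preserves $C$.
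\item For large $q$, one has $L(\varepsilon_ga)=\pi_w(\tau_w(g)x_a)$ for all $g\in I$ and all units $a\in C$.
\item If $\alpha$ is slow and $g\in I$, then $a\mapsto 1_C(a)\alpha(\varepsilon_ga)$ is slow.
\item Let $\alpha$ be $1$-slow and let $g\in I$. In type I, suppose that both coordinates of $g$ are nonnegative. Then $a\mapsto\alpha(\varepsilon_ga)$ coincides on $C$ with a $1$-slow sequence.
\item If $\alpha$ is slow and $f\in C_c(X_S)$, then $\E[\alpha(a)f(x_a)]=\E[\alpha]\int f\,d\mu_S+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with type II. Assertion (1) holds because, for large $q$, the number $gg'q$ is an integer and $gq$ is divisible by any given power of $p$. Since $u(ga)\in\Gamma_S$, one has
\[
L(\varepsilon_ga)=\pi\big((h(q)u(a/q)u(ga),1)\Gamma_S\big)=\pi\big((1,u(-ga))\omega_a\big).
\]
For $a\in C$, one has $ga-gw\in\Z_p$, and (2) follows. The residue of $gqa$ modulo $q$ is constant on $C$, so multiplication by $\varepsilon_g$ agrees on $C$ with a translation. This gives (3) and (4), by lemma \ref{slow}. Assertion (5) is proposition \ref{horocycle}.

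We turn to type I, where (1) is clear. The point $x_a$ is the image under $(h(q),1)$ of the class of the diagonally embedded matrix $u(a/q)$. So it depends only on $a/q$ modulo $\Z[1/6]$. For $a\in C$, the number $a/q-c_w/q_0$ is integral at $2$ and $3$, so $\pi_w(x_a)=L(a)$.

Let $g=(m,n)$, and let $\sigma=\diag(t_g,t_g^{-1})\in\Gamma_S$. One has $\sigma u(a/q)\sigma^{-1}=u(t_g^2a/q)$ and $(\varepsilon_g-t_g^2)a/q\in\Z[1/6]$. Hence $x_{\varepsilon_ga}=\sigma x_a$. The element $\sigma\tau(g)^{-1}$ has trivial real component. Its component at $p\in S$ is $\diag(\eta,\eta^{-1})$, where $\eta=3^n$ if $p=2$ and $\eta=2^m$ if $p=3$. By the choice of $A$, one has $\eta\in1+q_0\Z_p$. Thus
\[
u(-c_w/q_0)\diag(\eta,\eta^{-1})u(c_w/q_0)=\begin{pmatrix}\eta&(\eta-\eta^{-1})c_w/q_0\\0&\eta^{-1}\end{pmatrix}
\]
belongs to $\SL_2(\Z_p)$. It follows that $\pi_w(\sigma x)=\pi_w(\tau(g)x)$ for all $x\in X_S$. This proves (2).

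Write $t_g^2=r/s$, where $r$ and $s$ are coprime positive integers. One has $\varepsilon_gsq_0\equiv rq_0\bmod q$, so (3) follows from lemma \ref{slow}. Under the hypothesis of (4), the number $t_g^2$ is an integer. The difference $\varepsilon_ga-t_g^2a$ is then zero modulo $q'$, and constant modulo $q_0$ on $C$. So (4) follows from the same lemma.

For (5), we can suppose that $f$ is invariant under an open subgroup of $K$. The number $a/q$ lies in $q_0^{-1}(\Z_2\times\Z_3)$. Hence the function $x\mapsto f((1,u(a/q))x)$ belongs to a finite set independent of $a$ and $q$. For a given $q$, it depends only on $a$ modulo a fixed integer $M$. We split the average into classes modulo $M$, and we apply lemma \ref{slow}(4) and proposition \ref{horocycle}.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}

Corollary \ref{inverse} settles the case where $\Phi$ is constant. So we can suppose that $\int\Phi\,d\mu=0$. It is enough to show that every subsequence of the moduli has a further subsequence along which $\E[\alpha(a)\beta(\bar a)\Phi(L(a))]$ tends to $0$. In particular, we can suppose that the sequence is of type I or of type II. We keep the notation of section \ref{symmetries}.

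Let $\mathbf D$ be the closed unit disc. Consider the space $W\times\mathbf D^A\times\mathbf D^A\times X^A$, with coordinates $(w,y,z,\xi)$. The group $A$ acts trivially on $W$, and by shifts on the other factors. To a unit $a$ modulo $q$, we attach the point whose coordinate $w$ is the image of the integer $a$ in $W$, and whose other coordinates are
\[
y_g=\alpha(\varepsilon_ga),\qquad z_g=\beta(\overline{\varepsilon_ga}),\qquad \xi_g=L(\varepsilon_ga)\qquad(g\in A).
\]
Let $\lambda^{(q)}$ be the law of this point.

By proposition \ref{horocycle}, the law of each $\xi_g$ tends to $\mu$. So the measures $\lambda^{(q)}$ form a tight family. After passing to a subsequence, they converge weakly to a probability measure $\lambda$. It is $A$-invariant by proposition \ref{sym}(1). Let $(\lambda_w)$ be its disintegration over $W$. Almost every $\lambda_w$ is an $A$-invariant probability measure on $\mathbf D^A\times\mathbf D^A\times X^A$.

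For $w\in W$, define $\Pi_w:X_S\to X^A$ by $\Pi_w(x)=(\pi_w(\tau_w(g)x))_{g\in A}$. This map intertwines the action through $\tau_w$ with the shift.

\begin{prop}\label{pairwise}
For almost every $w$, the law of $\xi$ under $\lambda_w$ is the image of $\mu_S$ by $\Pi_w$, and the coordinates $y$, $z$, $\xi$ are pairwise independent under $\lambda_w$.
\end{prop}

\begin{proof}
Let $I$ be a nonempty finite subset of $A$, and let $C$ be a cell adapted to $I$. Let $P$ (resp.\ $Q$) be a monomial in the $y_g$ (resp.\ the $z_g$), for $g\in I$, and in their complex conjugates. Let $R=\prod_{g\in I}\Phi_g(\xi_g)$, with $\Phi_g\in C_c(X)$. We regard $P$, $Q$ and $R$ also as functions of $a$. The cell $C$ has positive $\lambda$-measure. Write $\lambda_C$ for the integral with respect to $\lambda$ conditioned on $w\in C$. We examine the three pairs in turn.

\emph{The pair $(y,z)$.} We claim that
\begin{equation}\label{yz}
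\lambda_C(PQ)=\lambda_C(P)\lambda_C(Q).
\end{equation}
In type I, the invariance of $\lambda_C$ allows us to translate $I$ so that its elements have nonnegative coordinates. By proposition \ref{sym}(4), $P$ coincides on $C$ with a $1$-slow function $\alpha'(a)$. One has $\overline{\varepsilon_ga}=\varepsilon_{-g}\bar a$ for large $q$. So proposition \ref{sym}(3), applied to $-I$ and $C^{-1}$, shows that $1_CQ$ is a slow function of $\bar a$. The function $1_C$ is a slow function of $\bar a$ as well. Corollary \ref{inverse} gives
\[
\E[1_CPQ]=\E[\alpha']\,\E[1_CQ]+o(1)
\qquad\text{and}\qquad
\E[1_CP]=\E[\alpha']\,\E[1_C]+o(1).
\]
Formula \eqref{yz} follows.

\emph{The pair $(y,\xi)$.} Let $w\in C$. By proposition \ref{sym}(2), one has $R=f(x_a)$ on $C$, where $f=R\circ\Pi_w$ belongs to $C_c(X_S)$. The function $1_CP$ is slow, by proposition \ref{sym}(3). Hence proposition \ref{sym}(5) gives
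\begin{equation}\label{yxi}
\lambda_C(PR)=\lambda_C(P)\int R\circ\Pi_w\,d\mu_S .
\end{equation}
The case $P=1$ shows that the last integral is $\lambda_C(R)$.

\emph{The pair $(z,\xi)$.} Let $\iota$ be the homeomorphism of $X$ induced by the exchange of the two coordinates of $\R^2$. The congruences $r\equiv as$ and $s\equiv\bar ar$ are equivalent, so $L(a)=\iota L(\bar a)$. Therefore
\[
R=\prod_{g\in I}(\Phi_g\circ\iota)\big(L(\varepsilon_{-g}\bar a)\big).
\]
Take $\bar a$ as the variable of summation, and repeat the previous argument with $-I$, $C^{-1}$ and the slow function $1_CQ$. We find that $\lambda_C(QR)$ is the product of $\lambda_C(Q)$ and of a number which does not depend on $Q$. Thus
\begin{equation}\label{zxi}
\lambda_C(QR)=\lambda_C(Q)\lambda_C(R).
\end{equation}

Restrict the $\Phi_g$ to a countable dense subset of $C_c(X)$. We then have countably many functions $P$, $Q$ and $R$. They suffice to determine laws and to test independence. In type I, the cells are points, and the proof is complete. In type II, apply \eqref{yz}, \eqref{yxi} and \eqref{zxi} to $C=w+p^k\Z_p$, which is adapted to $I$ for large $k$. By the martingale convergence theorem, for almost every $w$, each integral $\lambda_C(\cdot)$ in these identities tends to $\lambda_w(\cdot)$ when $k$ tends to infinity. So the three identities hold for $\lambda_w$.
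\end{proof}

We can now finish the proof of theorem \ref{main}. For almost every $w$, the space $X^A$, with the law of $\xi$ under $\lambda_w$, is a factor of $(X_S,\mu_S)$ with the action $\tau_w$. It is therefore pairwise determined. By propositions \ref{pairwise} and \ref{box}, the coordinates $y$, $z$ and $\xi$ are independent under $\lambda_w$. Moreover, the law of $\xi_0$ is $\mu$. Consequently
\[
\lim_q\E\big[\alpha(a)\beta(\bar a)\Phi(L(a))\big]=\int y_0z_0\,\Phi(\xi_0)\,d\lambda=\int y_0z_0\,d\lambda\cdot\int_X\Phi\,d\mu=0 .
\]
This proves the theorem. \qed

\section{Continued fractions and modular symbols}

We prove theorem \ref{clt}. Take $N=1$ in the case of the length, and let $N$ be the level in the case of modular symbols. For a unit $a$, let $b\in[1,q)$ satisfy $ab\equiv-1\bmod q$.

Kim and Lee cut the expansion of $a/q$ from both ends, at the convergents of denominator about $q^{\theta/2}$. For each $\theta\in(0,1)$, this gives a decomposition
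\[
s_q(a)=s'(a/q)+s''_{b\bmod N}(b/q)+r_{q,\theta}(a)
\]
with the following two properties \cite[\S\S1.2--1.6, Theorems E and F]{KL}. The real functions $s'$ and $s''_r$ on $\R/\Z$, which depend on $q$ and $\theta$, have total variation $O(q^\theta)$. For every $\kappa>0$, one has
\begin{equation}\label{remainder}
\lim_{\theta\to1}\limsup_{q\to\infty}\ \E\big[1_{|r_{q,\theta}|>\kappa}\big]=0 .
\end{equation}

\begin{proof}[Proof of theorem \ref{clt}]
Let $t\in\R$. Let $\Phi$ be a bounded continuous function on $X$ of integral $0$. For integers $a$ and $b$ in $[0,q)$, put
\[
\alpha(a)=\exp\big(its'(a/q)\big)
\qquad\text{and}\qquad
\beta(-b)=\exp\big(its''_{b\bmod N}(b/q)\big).
\]
These functions satisfy the hypothesis (G). By theorem \ref{main}, one has
\[
\limsup_{q\to\infty}\big|\E\big[e^{its_q(a)}\Phi(L(a))\big]\big|\le\|\Phi\|_\infty\limsup_{q\to\infty}\E\big|e^{itr_{q,\theta}}-1\big| .
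\]
The left side does not depend on $\theta$. By \eqref{remainder}, it vanishes. Since the law of $s_q$ tends to $\gamma$, we get, for every bounded continuous $\Phi$,
\[
\lim_{q\to\infty}\E\big[e^{its_q(a)}\Phi(L(a))\big]=\int_\R e^{itx}\,d\gamma(x)\int_X\Phi\,d\mu .
\]
The joint laws are tight, and these identities characterize $\gamma\otimes\mu$.
\end{proof}

\section{Kloosterman sums}

Write $e(x)=e^{2\pi ix}$ and $S(l,m;q)=\sum_{a\in(\Z/q\Z)^\times}e((la+m\bar a)/q)$. Let $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$ be a holomorphic cusp form of weight $k$ for $\SL_2(\Z)$. Let $U$ be a smooth function with compact support in $(0,\infty)$.

\begin{cor}
For each $q$, let $\sum_l\alpha_le(lx)$ and $\sum_m\beta_me(mx)$ be trigonometric polynomials of modulus at most $1$ on $\R$. Suppose that their degrees are $O(q^\theta)$ with $\theta<1$ (resp.\ that $q$ is prime and that their degrees are $o(q)$). One has
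\[
\sum_{l,m}\alpha_l\beta_m\sum_{n\geq1}\lambda_f(n)\,U(n/q)\,S(l+n,m;q)=o\big(q^{1/2}\varphi(q)\big).
\]
\end{cor}

\begin{proof}
Identify $\R^2$ with $\C$. To the lattice $\Z v_1+\Z v_2$, with $\operatorname{Im}(v_1/v_2)>0$, attach the number $v_2^{-k}f(v_1/v_2)$. This defines a bounded continuous function $\Phi_f$ on $X$. Its integral is $0$, since rotations act on it by a nontrivial character. One has
\[
\Phi_f(u(s)L(a))=q^{-k/2}f\Big(\frac{a+s+i}{q}\Big).
\]
Choose a Schwartz function $\psi$ such that $\int\psi(s)e(xs)\,ds=U(x)x^{(1-k)/2}e^{2\pi x}$ for $x>0$. Put $\Phi(L)=\int\psi(s)\Phi_f(u(s)L)\,ds$. This function is bounded and continuous, it has integral $0$, and
\[
\Phi(L(a))=q^{-1/2}\sum_{n\geq1}\lambda_f(n)U(n/q)e(na/q).
\]
Let $\alpha(a)$ and $\beta(a)$ be the values of the two polynomials at $a/q$. By Bernstein's inequality, $V_1(\alpha)$ and $V_1(\beta)$ are at most $2\pi$ times the respective degrees. The sum to be estimated is $q^{1/2}\varphi(q)\,\E[\alpha(a)\beta(\bar a)\Phi(L(a))]$, and theorem \ref{main} applies.
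\end{proof}

\begin{remark}
In theorem \ref{main}, the function $\Phi$ is fixed, while the scale on which $\alpha$ and $\beta$ vary tends to infinity. Our results therefore do not cover statistics which are sensitive to every partial quotient of $a/q$, such as the class of a modular symbol modulo a prime. For those, one would need the complexity of $\Phi$ to grow with that scale.
\end{remark}

\end{document}
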